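\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cf}{\operatorname{cf}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The existence of strongly maximal chains]{On the existence of strongly maximal chains in partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refute Hollom's conjecture that every partial order without infinite antichains has a strongly maximal chain. We also give an irredundant list of five countable partial orders, at least one of which embeds into any partial order that has no such chain.
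\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a partial order. By a \emph{chain} we mean a set of pairwise comparable points, and by an \emph{antichain} a set of pairwise incomparable ones. A chain $C$ is \emph{strongly maximal} if $|D \setminus C| \le |C \setminus D|$ for every chain $D$. It is a \emph{spine} if $X$ can be partitioned into antichains that all meet $C$. Spines are strongly maximal, since a part that meets $D \setminus C$ does so in a single point and also meets $C \setminus D$.

Finite partial orders have spines by Mirsky's theorem \cite{Mirsky}. Aharoni and Korman conjectured that so do all partial orders without infinite antichains (this is the case $k = 1$ of \cite[Conjecture 4.1]{AK}). Hollom found a counterexample, and conjectured that such orders nevertheless have strongly maximal chains (see \cite[Conjecture 3.2]{Hollom}).

Our first result shows that the weaker conjecture fails as well:

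\begin{theorem} \label{main:countable}
There is a countable partial order that has neither an infinite antichain nor a strongly maximal chain.
\end{theorem}

In \cite[\S\S1 and 3]{Hollom}, the countable case of the conjecture is reported to be true, with a reference to another manuscript of the same author. Theorem \ref{main:countable} contradicts that assertion. Its proof is short and self-contained, and we make no claim about where the earlier argument goes wrong. The arrangement of our example into levels is taken from Hollom's order without a spine. What is new is a system of weights that makes it profitable for a chain to stay in a low row.

A second example refutes the conjecture without any finite counting:

\begin{theorem} \label{main:uncountable}
There is a partial order of cardinality $\aleph_\omega$, without infinite antichains, in which for every chain $C$ there is a chain $D$ such that $|C \setminus D| + \aleph_0 < |D \setminus C|$.
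\end{theorem}

We next describe what all counterexamples have in common. Let $\bbP_0$ and $\bbP_1$ be the partial orders on $\Delta = \{(i,j) \in \N \times \N \mid i \le j\}$ given by
\begin{align*}
(i,j) <_0 (i',j') &\iff i \le i' \text{ and } j < j', \\
(i,j) <_1 (i',j') &\iff (i = i' \text{ and } j < j') \text{ or } j < i'.
\end{align*}
The latter is Rado's order \cite{Rado}. For $k < 2$, let $\bbS_k$ consist of an infinite sequence of copies of $\bbP_k$, each lying entirely below the preceding one, and let $\bbS_k^*$ be its reverse. Let $\bbA$ be the countably infinite antichain. An \emph{embedding} is an isomorphism onto a subset with the induced order.

\begin{theorem} \label{main:five}
Suppose that $X$ is a partial order, of any cardinality. Then at least one of the following holds:
\begin{enumerate}
\item There is a spine, and hence a strongly maximal chain, in $X$.
\item One of $\bbA$, $\bbS_0$, $\bbS_1$, $\bbS_0^*$, and $\bbS_1^*$ embeds into $X$.
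\end{enumerate}
\end{theorem}

Among orders without infinite antichains, spines have been found in those of width two \cite{AK}, in those without infinite intervals and in products of a chain with a finite order \cite{DG}, and in those that are $N$-free or have a locally finite incomparability graph \cite{Zaguia:finite, Zaguia}. Theorem \ref{main:five} contains these results, the last of which is used in its proof. It also covers, for instance, all interval orders without infinite antichains. It neither contains nor follows from Hollom's theorem on countable vacillating orders (see \cite[Theorem 1.3]{Hollom} and \cite{Hollom:structure}).

The two alternatives can hold together, as $\bbS_k$ itself has a spine. However, no order can be deleted from the list, even if one only asks for a strongly maximal chain:

\begin{theorem} \label{main:sharp}
For each of the five orders in Theorem \ref{main:five}, there is a countable partial order without a strongly maximal chain into which none of the other four embeds.
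\end{theorem}

Our argument has parallels with the proof of the Borel version of Dilworth's theorem by Carroy, Miller, and Vidny\'anszky \cite{CMV}. They pass from the incomparability graph to an auxiliary graph, in which a sufficiently maximal independent set must meet the relevant antichains. They rule out an obstruction by showing that it would reappear among the neighbors of one of its own points, and would therefore generate too large a clique. Our auxiliary digraph on ultrafilters resembles the first idea, and we use a form of the second, with cardinality in place of Baire category, although we do not invoke their theorems. The example for Theorem \ref{main:countable} realizes the configuration on which this argument breaks down.

Theorems \ref{main:countable}, \ref{main:uncountable}, and \ref{main:sharp} are proved in \S1. The auxiliary digraph is studied in \S2, and applied in \S3 to obtain Theorem \ref{main:five}. All arguments take place in $\mathtt{ZFC}$.

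\section{The counterexamples}

For $k < 2$, let $Q_k$ be the set $\N \times \Delta$, where $(n,i,j) < (n',i',j')$ if and only if one of the following holds:
\begin{itemize}
\item $n \ge n' + 2$.
\item $n = n' + 1$, and $i < i'$ or $j < j'$.
\item $n = n'$ and $(i,j) <_k (i',j')$.
\end{itemize}
This relation is transitive because $(i,j) <_k (i',j')$ implies that $i \le i'$ and $j < j'$. We refer to $n$, $i$, and $j$ as the \emph{level}, \emph{row}, and \emph{column} of $(n,i,j)$. Its \emph{weight} is the positive integer
\[
w(n,i,j) = (n+1)(j+1) - i.
\]
Let $X_k$ be the partial order obtained by substituting a chain of $w(q)$ points, the \emph{block} of $q$, for each $q \in Q_k$. Points of different blocks are compared as in $Q_k$.

\begin{proposition} \label{example}
Suppose that $k < 2$. Then $X_k$ has neither an infinite antichain nor a strongly maximal chain.
\end{proposition}

\begin{proof}
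An infinite subset of $\Delta$ either has two points in the same row or meets infinitely many rows. In both cases it has two points that are comparable under $<_1$, and hence under $<_0$. As an antichain of $Q_k$ meets at most two levels, it is therefore finite, and the same goes for $X_k$.

Suppose that $X_k$ has a strongly maximal chain. Being maximal under inclusion, it is the union of the blocks of a chain $C \subseteq Q_k$. Call a pair of finite sets $E \subseteq Q_k \setminus C$ and $F \subseteq C$ an \emph{exchange} if $(C \setminus F) \cup E$ is a chain. Strong maximality ensures that the total weights satisfy $w(E) \le w(F)$ for every exchange. Let $L_n$ denote the set of points of level $n$.

\begin{lemma} \label{example:rows}
Each of the sets $C \cap L_n$ meets only finitely many rows.
\end{lemma}

\begin{proof}
Otherwise, let $i < i'$ be the two least rows that it meets, and let $F$ be the part of $C \cap L_n$ in row $i'$. As $F$ lies below a point of $C \cap L_n$ in a later row, it is finite. Set $E = \{(n,i,j) \mid (n,i',j) \in F\}$.

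The points of $C \cap L_n$ in row $i$ have smaller columns than all points of $F$, so they lie strictly below all points of $E$. The points of $C$ of level greater than $n$ lie below those in row $i$ of $C \cap L_n$, and therefore below $E$ too. Every other point of $C \setminus F$ is either of level less than $n$, or of level $n$ and row greater than $i'$. Such a point is above each $(n,i',j) \in F$, and the clause of the definition witnessing this remains true when $i'$ is decreased to $i$. So $E$ and $F$ form an exchange, although $w(E) - w(F) = (i' - i)|F| > 0$.
\end{proof}

\begin{lemma} \label{example:infinite}
If $n \ge 1$, then $C \cap L_n$ is infinite.
\end{lemma}

\begin{proof}
Otherwise, Lemma \ref{example:rows} yields $r \in \N$ exceeding all rows of points of $C \cap L_{n+1}$ and all columns of points of $C \cap L_n$. Given $m > r$, set
\[
E = \{(n,r,j) \mid r \le j < m\} \quad \text{and} \quad F = \{(n-1,i,j) \in C \mid j < m\}.
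\]
The chain $E$ is strictly above every point of $C$ of level at least $n$, and strictly below every other point of $C \setminus F$. So $E$ and $F$ form an exchange. As $F$ has at most one point in each column, $w(F) \le \sum_{j < m} n(j+1)$. As $w(n,r,j) \ge n(j+1) + 1$ for $j \ge r$, it follows that
\[
w(E) - w(F) \ge (m - r) - \sum_{j < r} n(j+1),
\]
which is positive for large $m$.
\end{proof}

For each $n \ge 1$, the two lemmas yield a row $i_n$ containing infinitely many points of $C \cap L_n$. Fix $(n,i_n,j') \in C$, and then $(n+1,i_{n+1},j) \in C$ with $j \ge j'$. These points are comparable, so $i_{n+1} < i_n$. But there is no infinite decreasing sequence of natural numbers.
\end{proof}

Let $X_2$ be the set of triples $(n,i,\alpha)$ with $n, i \in \N$ and $\alpha < \omega_n$, where $(n,i,\alpha) \le (n',i',\alpha')$ if and only if one of the following holds:
\begin{itemize}
\item $n \ge n' + 2$.
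\item $n = n' + 1$ and $i < i'$.
\item $n = n'$, $i \le i'$, and $\alpha \le \alpha'$.
\end{itemize}
We again refer to $n$ and $i$ as the level and row.

\begin{proposition} \label{uncountable}
The partial order $X_2$ has no infinite antichains, and for every chain $C \subseteq X_2$ there is a chain $D \subseteq X_2$ such that $|C \setminus D| + \aleph_0 < |D \setminus C|$.
\end{proposition}

\begin{proof}
Each level $L_n$ is a product of two well-orders, so it has no infinite antichains, and every antichain meets at most two levels.

Suppose that $C$ is a chain for which there is no such $D$. Say that $n$ is \emph{narrow} if $C \cap L_n$ meets only finitely many rows. If $n \ge 1$ is not narrow, then $C \cap L_{n-1} = \emptyset$. Moreover, the part of $C \cap L_n$ in each row then has an upper bound in $L_n$, so $|C \cap L_n| < \aleph_n$.

If $n \ge 1$ and $n + 1$ is narrow, then $|C \cap L_n| = \aleph_n$. For otherwise, we can replace $C \cap (L_n \cup L_{n-1})$ with a row of $L_n$ whose index exceeds all rows met by $C \cap L_{n+1}$. This produces a chain by removing at most $\aleph_{n-1}$ points and adding $\aleph_n$ points.

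It follows that every $n \ge 1$ is narrow, whether or not $n + 1$ is. By the previous paragraph, $C$ therefore contains a point of each positive level. The rows of these points form an infinite decreasing sequence, a contradiction.
\end{proof}

A \emph{downset} is a subset of a partial order that is closed downward, and an \emph{upset} is one that is closed upward. An \emph{ideal} is a non-empty downset that contains an upper bound for any two of its points. It is \emph{non-principal} if it has no greatest element.

\begin{proposition} \label{irredundant}
Suppose that $k < 2$. Then neither $\bbP_{1-k}$ nor the reverse of $\bbP_0$ or $\bbP_1$ embeds into $X_k$.
\end{proposition}

\begin{proof}
The levels of $X_k$ are well-founded, so every infinite strictly decreasing sequence is eventually below any given point. In both $\bbP_0$ and $\bbP_1$, however, the increasing sequence $((0,j))_{j \ge 1}$ consists of points incomparable with $(1,1)$. This takes care of the reverses.

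Suppose that $\bbP_{1-k}$ embeds into $X_k$. As it has a least element, its image meets only finitely many levels. Ramsey's theorem yields $m_0 < m_1 < \cdots$ such that all pairs $(m_a,m_b)$ with $a < b$ are sent to the same level. Since $(i,j) \mapsto (m_{2i},m_{2j+1})$ embeds $\bbP_{1-k}$ into itself, we obtain an embedding into a single level. Taking downward closures of images, and recalling that blocks are finite, we see that the inclusion order on the non-principal ideals of $\bbP_{1-k}$ embeds into that of $\bbP_k$.

The non-principal ideals of $\bbP_0$ are $\Delta$ and the sets $\{(i,j) \in \Delta \mid i \le r\}$, so they form an infinite chain. Those of $\bbP_1$ are $\Delta$ and the downward closures of single rows, and the latter form an infinite antichain. Neither of these orders embeds into the other.
\end{proof}

Propositions \ref{example} and \ref{uncountable} give Theorems \ref{main:countable} and \ref{main:uncountable}. The disjoint union of one chain of each finite length has neither an infinite chain nor a strongly maximal one. This order, together with $X_0$, $X_1$, and their reverses, gives Theorem \ref{main:sharp} by Propositions \ref{example} and \ref{irredundant}.

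\section{The auxiliary digraph}

We say that a partial order $X$ is \emph{tame} if none of the five orders in Theorem \ref{main:five} embeds into it. This property passes to subsets and to the reverse order.

Set $\dn x = \{y \in X \mid y \le x\}$ and $\dn Y = \bigcup_{y \in Y} \dn y$, and define $\up x$ and $\up Y$ dually. A set is \emph{convex} if it is the intersection of a downset and an upset. Let $N(x)$ consist of $x$ and the points incomparable with it. Both $N(x)$ and $N(x) \setminus \{x\}$ are convex.

The \emph{tails} of an ideal $I$ are the sets $I \cap \up x$, for $x \in I$. We will often use the following fact: if $I$ is contained in none of finitely many given downsets, then some tail of $I$ avoids all of them.

For ideals $I$ and $J$, write $I \lhd J$ if $I \subsetneq J$ and $I$ has no upper bound in $J$. Write $I \to J$ if $J \nsubseteq I$ and $I$ has no upper bound in $J$. Thus $I \to J$ if and only if either $I \lhd J$ or neither ideal contains the other.

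Each non-principal ultrafilter $p$ on $X$ partitions $X$ into the sets
\[
I_p = \{x \mid \up x \in p\}, \quad F_p = \{x \mid \dn x \in p\}, \quad N_p = \{x \mid N(x) \in p\}.
\]
We say that $p$ is \emph{increasing} if $I_p \in p$, and \emph{decreasing} if $F_p \in p$. The \emph{auxiliary digraph} on the non-principal ultrafilters is given by
\[
p \to q \iff N_p \in q.
\]
It does not change when the order is reversed.

\begin{proposition} \label{ultrafilters}
Suppose that $X$ is a partial order without infinite antichains, and $p$ and $q$ are non-principal ultrafilters on $X$.
\begin{enumerate}
\item We have $p \not\to p$, so $p$ is increasing or decreasing.
\item If $p$ is increasing, then $I_p$ is an ideal, $F_p$ is its set of upper bounds, and a convex set is in $p$ if and only if it contains a tail of $I_p$.
\item If $p$ and $q$ are increasing, then $p \to q \iff I_p \to I_q$.
\item If $q$ is increasing, $p \to q$, and $q \not\to p$, then $p$ is increasing and $I_p \lhd I_q$.
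\end{enumerate}
\end{proposition}

\begin{proof}
If $N_p \in p$, then recursively choosing $x_n \in N_p \cap \bigcap_{m < n} (N(x_m) \setminus \{x_m\})$ produces an infinite antichain. This proves (1).

For (2), note that $I_p$ is a downset whose tails are in $p$. So any two tails intersect, and $I_p$ is an ideal. If $x \in I_p$ and $y \in F_p$, then $\up x$ meets $\dn y$, so $x \le y$. Conversely, if $y$ is an upper bound of $I_p$, then $\dn y \supseteq I_p$, so $y \in F_p$. If $V \in p$ is convex, then fix $x \in V \cap I_p$. Every point of $I_p$ lies below a point of $V$, so $I_p \cap \up x \subseteq V$.

For (3), observe that (2) gives $I_p \in q \iff I_q \subseteq I_p$ and $F_p \in q \iff F_p \cap I_q \ne \emptyset$.

For (4), fix $y \in N_p \cap I_q$. Then $F_q \subseteq \up y \notin p$ and $N_q \notin p$, so $I_q \in p$. As $F_p \notin q$, the upset $F_p$ is disjoint from $I_q$, so $F_p \notin p$. Hence $p$ is increasing and $I_p \subseteq I_q$, and (3) yields that $I_p \lhd I_q$.
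\end{proof}

\begin{proposition} \label{ramsey}
Suppose that $X$ is a partial order without infinite antichains, and $(J_n)_{n \in \N}$ is a sequence of ideals with $J_n \nsubseteq \bigcup_{m > n} J_m$ for all $n$. Then there is a subsequence in which each term contains an upper bound for the next.
\end{proposition}

\begin{proof}
Otherwise, Ramsey's theorem allows us to assume that $J_m$ has no upper bound in $J_n$ whenever $n < m$. We can then recursively choose $y_m \in J_m$ outside of $\bigcup_{l > m} J_l$ and outside of $\dn y_n$ for all $n < m$. These points form an infinite antichain.
\end{proof}

A downset $Y$ is \emph{wide} if it contains infinitely many ideals that have no upper bound in $Y$.

\begin{proposition} \label{cascade}
Suppose that $X$ is a tame partial order. Then there is no sequence $(Y_n)_{n \in \N}$ of wide downsets in which each term contains an upper bound for the next.
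\end{proposition}

\begin{proof}
Call an ideal $J$ \emph{rich} if each of its points belongs to some ideal $I \lhd J$.

\begin{lemma} \label{cascade:rich}
Every wide downset $Y$ contains a rich ideal that has no upper bound in $Y$.
\end{lemma}

\begin{proof}
Fix distinct ideals $I_m \subseteq Y$ with no upper bound in $Y$, and ultrafilters $p_m$ on $X$ containing all tails of $I_m$. Let $p$ be the limit of $(p_m)_{m \in \N}$ along a non-principal ultrafilter on $\N$. Then $Y \in p$, and $\dn y \notin p$ for all $y \in Y$, since this is so for each $p_m$. It follows that $p$ is non-principal and increasing, and that $I_p \subseteq Y$ has no upper bound in $Y$.

If $x \in I_p$, then $I_p \cap \up x \in p_m$ for infinitely many $m$. For these $m$, the set $I_p \cap \up x$ meets every tail of $I_m$, so $x \in I_m \subseteq I_p$. All but at most one of them satisfy $I_m \lhd I_p$.
\end{proof}

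\begin{lemma} \label{cascade:embedding}
If $J$ is a rich ideal and $x \in J$, then $\bbP_0$ or $\bbP_1$ embeds into $J \cap \up x$.
\end{lemma}

\begin{proof}
Let $\calF$ be the family of ideals $I \lhd J$ containing $x$.

Suppose first that $\calF$ contains a sequence $I_0 \subsetneq I_1 \subsetneq \cdots$. We choose $a_{i,j} \in I_i \cap \up x$ for $(i,j) \in \Delta$, in order of increasing $j$ and, for fixed $j$, decreasing $i$. We require $a_{i,j}$ to be above all $a_{i',j'}$ with $i' \le i$ and $j' < j$, outside of $I_{i-1}$ if $i > 0$, and outside of $\dn a$ for every previously chosen point $a$. The last requirement can be met because $I_i$ has no upper bound in $J$. If $(i',j') \ne (i,j)$ and $a_{i',j'} \le a_{i,j}$, then $i' \le i$ and $a_{i',j'}$ was chosen first, so $j' < j$. We have therefore embedded $\bbP_0$.

If there is no such sequence, then every member of $\calF$ is contained in a maximal one, and we argue in the manner of \cite{Rado}. At stage $j$, fix $y \in J$ above $x$ and all points chosen so far, and outside of the ideals $I_0, \ldots, I_{j-1}$ chosen so far. Richness yields a maximal $I_j \in \calF$ containing $y$. None of $I_0, \ldots, I_j$ contains another, and none has a greatest element. So for each $i \le j$ we can choose $a_{i,j} \in I_i$ belonging to none of the others, in such a way that $a_{j,j} > y$ and $a_{i,j} > a_{i,j-1}$ for $i < j$. If $j < i'$, then $a_{i,j} < a_{i',i'} \le a_{i',j'}$. Conversely, if $i \ne i'$ and $a_{i,j} \le a_{i',j'}$, then $a_{i,j} \in I_{i'}$, so $j < i'$. We have therefore embedded $\bbP_1$.
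\end{proof}

Given a sequence as in the statement, Lemma \ref{cascade:rich} yields rich ideals $J_n \subseteq Y_n$ with no upper bound in $Y_n$. They are non-principal, and $J_n \nsubseteq Y_{n+1} \supseteq \bigcup_{m > n} J_m$. By Proposition \ref{ramsey}, we can pass to a subsequence in which $J_{n+1}$ has an upper bound $x_n \in J_n$. Each of the tails $J_n \cap \up x_n$ then lies strictly above the next, so Lemma \ref{cascade:embedding} and the pigeonhole principle give an embedding of $\bbS_0$ or $\bbS_1$.
\end{proof}

A set $K$ of ultrafilters or ideals is \emph{independent} if there are no $p, q \in K$ with $p \to q$. A \emph{kernel} of a set $\Omega$ is an independent set $K \subseteq \Omega$ such that for each $q \in \Omega \setminus K$ there exists $p \in K$ with $p \to q$.

\begin{proposition} \label{kernel}
Suppose that $X$ is a tame partial order. Then every set $\Omega$ of non-principal ultrafilters on $X$ has a kernel.
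\end{proposition}

\begin{proof}
We begin with a local form of the statement.

\begin{lemma} \label{kernel:local}
Every non-empty set $\calI$ of ideals has a non-empty independent subset $\calK$ such that whenever $I \in \calI$ and $I \lhd J \in \calK$, there exists $J' \in \calK$ with $J' \to I$.
\end{lemma}

\begin{proof}
By a \emph{predecessor} of $J$ we mean an ideal $I \in \calI$ with $I \lhd J$. If some $J \in \calI$ has none, then $\calK = \{J\}$ works. So we can assume that, for each $J \in \calI$, the closure $\calA(J)$ of $\{J\}$ under predecessors is infinite.

If every $\calA(J)$ contained an ideal with infinitely many predecessors, then there would be an infinite strictly decreasing sequence of wide ideals, contrary to Propositions \ref{ramsey} and \ref{cascade}. So there exists $J_0 \in \calI$ such that each member of $\calA = \calA(J_0)$ has only finitely many predecessors. Let $\calA_n$ be the finite set of members of $\calA$ from which the shortest $\lhd$-path in $\calI$ to $J_0$ has length $n$.

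Consider the infinite subsets of $\calA$ that are closed upward in $(\calA, \subseteq)$. Each of them meets every $\calA_n$, so the intersection of a chain of them does too. Zorn's lemma therefore yields a minimal one, say $\calB$. For each $J \in \calB$, the set $\{I \in \calB \mid I \nsubseteq J\}$ is closed upward and omits $J$, so it is finite. Hence there are only finitely many $I \in \calB$ with $I \to J$ or $J \to I$.

Every finite set of ideals has a kernel. To find one, list the ideals in an order extending inclusion, and accept $J$ unless $I \to J$ for a previously accepted $I$. The result is independent, because an arrow from a later ideal to an earlier one is always accompanied by the opposite arrow. As each member of $\calB$ is incident with finitely many arrows in $\calB$, compactness gives a kernel $\calK$ of $\calB$, and $\calK$ is infinite.

Suppose now that $I \in \calI$ and $I \lhd J \in \calK$. Then $I \in \calA \setminus \calK$, so we are done if $I \in \calB$. If not, then use the fact that $\calK$ is infinite to find $J' \in \calK$ with $J' \subsetneq J$. Independence implies that $J'$ has an upper bound in $J$, so $I \nsubseteq J'$. As $\calB$ is closed upward, $J' \nsubseteq I$. Thus $J' \to I$.
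\end{proof}

The remainder of the proof is Neumann-Lara's argument \cite{NL}. Call an independent set $K \subseteq \Omega$ a \emph{semikernel} if every $q \in \Omega$ that sends an arrow to $K$ also receives one from $K$. Zorn's lemma yields a maximal semikernel $K$. Let $\Omega'$ be the set of $q \in \Omega \setminus K$ that receive no arrow from $K$. There are no arrows between $K$ and $\Omega'$ in either direction, and we need only show that $\Omega'$ is empty.

If it is not, then by reversing the order if necessary, we can assume that it contains an increasing ultrafilter. Apply Lemma \ref{kernel:local} to the set of ideals $I_p$, for increasing $p \in \Omega'$, and let $K'$ be the set of increasing $p \in \Omega'$ with $I_p \in \calK$. By parts (3) and (4) of Proposition \ref{ultrafilters}, $K'$ is a non-empty semikernel of $\Omega'$. But then $K \cup K'$ is a semikernel of $\Omega$, contradicting maximality.
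\end{proof}

\begin{remark}
In the orders $X_0$ and $X_1$ of \S1, let $J^n_i$ be the downward closure of row $i$ of level $n$. Then $J^{n+1}_i \lhd J^n_{i'}$ if and only if $i \ge i'$. So each of these ideals has infinitely many predecessors, which is exactly what tameness was used to exclude.
\end{remark}

We now transfer kernels from ultrafilters to points. For $\kappa = \aleph_0$, sets of the following kind correspond to the maximal tubes in Hollom's work on countable orders.

\begin{proposition} \label{tube}
Suppose that $X$ is a tame partial order and $\kappa$ is an infinite cardinal. Then there is a set $T \subseteq X$ such that $x \in T \iff |N(x) \cap T| < \kappa$ for all $x \in X$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of ultrafilters on $X$ whose members all have cardinality at least $\kappa$. Every subset of $X$ of cardinality at least $\kappa$ belongs to one of them. Fix a kernel $K$ of $\Omega$, and set $T = X \setminus \bigcup_{p \in K} N_p$.

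If $|N(x) \cap T| \ge \kappa$, then fix $q \in \Omega$ containing $N(x) \cap T$. As $T \in q$, no arrow goes from $K$ to $q$, so $q \in K$. Since $x \in N_q$, it follows that $x \notin T$.

For the converse, call a convex set $V$ \emph{bad} if it belongs to a member of $K$ and $|V \cap T| < \kappa$. If $x \notin T$, then $N(x)$ belongs to a member of $K$, so it is enough to show that there are no bad sets.

\begin{lemma} \label{tube:descent}
If $V$ is bad, then so is $(V \cap N(y)) \setminus \{y\}$ for some $y \in V$.
\end{lemma}

\begin{proof}
Suppose not, and fix $p \in K$ containing $V$. By symmetry, we can assume that $p$ is increasing, so $V$ contains a tail $W$ of $I_p$. Then $W \setminus T \in p$. For each $y \in W \setminus T$, fix $r_y \in K$ containing $N(y)$. Our assumption ensures that $W \notin r_y$. On the other hand, $F_p \subseteq \up y \notin r_y$, and $N_p \notin r_y$ by independence, so $I_p \in r_y$.

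Let $q$ be the ultrafilter of sets $A \subseteq X$ for which $\{y \in W \setminus T \mid A \in r_y\} \in p$. Each member of $q$ belongs to some $r_y$. Hence $q \in \Omega$ and $N_r \notin q$ for all $r \in K$, so $q \in K$.

Fix $z \in W$. As $I_p \in q$ and $I_p \cap \up z \subseteq W \notin q$, we have $\up z \notin q$. As $\up z \in p$ and $\dn z \subseteq \dn y \notin r_y$ for all $y \in (W \setminus T) \cap \up z$, we also have $\dn z \notin q$. So $W \subseteq N_q$, and thus $q \to p$, contradicting the independence of $K$.
\end{proof}

If there were a bad set, then the points obtained by applying Lemma \ref{tube:descent} repeatedly would form an infinite antichain.
\end{proof}

\section{The construction of spines}

Given a chain $C \subseteq X$ and $x \in X$, set $C_x = C \cap N(x)$. We say that $C$ \emph{dominates} a set $Y \subseteq X$ if $C \subseteq Y$, $C_y \ne \emptyset$ for all $y \in Y$, and
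\[
|\{y \in Y \cap N(c) \mid |C_y| < \lambda\}| < \lambda
\]
for all $c \in C$ and infinite cardinals $\lambda$. This notion is unaffected by reversing the order.

By the \emph{components} of $Y$, we mean those of the incomparability graph on $Y$. Points of distinct components are comparable, so if every component has a dominating chain, then so does $Y$. If the graph is locally finite, then every maximal chain of $Y$ dominates $Y$.

\begin{proposition} \label{counting}
Suppose that $X$ is a partial order, $C$ dominates $Y \subseteq X$, and $\lambda$ is an infinite cardinal.
\begin{enumerate}
\item If $S \subseteq C$ and $|S| < \lambda$, then fewer than $\lambda$ points $y \in Y$ satisfy $C_y \subseteq S$.
\item If $V \subseteq X$ is convex and $|C \cap V| < \lambda$, then fewer than $\lambda$ points $y \in V \cap Y$ satisfy $|C_y| < \lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
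Each point as in (1) lies in $N(c)$ for some $c \in S$. So (1) follows from the definition of domination, applied with $\aleph_0$ if $S$ is finite and with $|S|^+$ otherwise.

For (2), let $W$ be the set of points in question, and set $C^+ = C \setminus \dn V$ and $C^- = C \setminus \up V$. Convexity gives $C = C^- \cup (C \cap V) \cup C^+$. We claim that there is a set $S^+ \subseteq C$ with $|S^+| < \lambda$ such that $C_y \cap C^+ \subseteq S^+$ for all but fewer than $\lambda$ points $y \in W$.

We can assume that there exist $z \in W$ and $d \in C_z \cap C^+$, and we set $S^+ = C_z$. Fewer than $\lambda$ points of $W$ are in $N(d)$. Any other $y \in W$ satisfies $y < d$, so each $c \in C_y \cap C^+$ satisfies $c < d$. Then $z \not< c$ because $z \not< d$, and $c \not< z$ because $c \in C^+$. So $c \in S^+$, as claimed.

Define $S^-$ dually, and apply (1) to $S^- \cup (C \cap V) \cup S^+$.
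\end{proof}

\begin{proposition} \label{spine}
Suppose that $X$ is a partial order that is dominated by a chain $C$. Then $X$ has a spine.
\end{proposition}

\begin{proof}
For each infinite cardinal $\lambda$, set $X(\lambda) = \{x \in X \mid |C_x| < \lambda\}$, and note that $C \subseteq X(\aleph_0)$. By Proposition \ref{counting}(2), $|N(x) \cap X(\lambda)| < \lambda$ for all $x \in X(\lambda)$. In particular, the incomparability graph on $X(\aleph_0)$ is locally finite. Every partial order with a locally finite incomparability graph has a spine \cite{Zaguia:finite}, so there is a partition of $X(\aleph_0)$ into antichains and a chain meeting all of them.

It is enough to distribute the remaining points among these antichains. We extend the partition to $X(\lambda)$ by recursion on $\lambda$, taking unions at limit cardinals. Suppose that it has been extended to $X(\lambda)$. For $c \in C$, let $A_c$ be the part containing $c$. These parts are distinct.

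Fix $x \in X$ with $|C_x| = \lambda$, and say that $c \in C_x$ is \emph{available} for $x$ if $A_c \subseteq N(x)$. The set
\[
V = \{y \in X \mid y < x \text{ and } y \not< c \text{ for some } c \in C_x\}
\]
is convex and disjoint from $C$, so $|V \cap X(\lambda)| < \lambda$ by Proposition \ref{counting}(2). If $c \in C_x$, then every point of $A_c$ below $x$ is in $V$. So for fewer than $\lambda$ points $c \in C_x$ does $A_c$ contain a point below $x$. The same is true of points above $x$, and thus $\lambda$ points are available for $x$.

The components of $X(\lambda^+)$ have cardinality at most $\lambda$, and $C_x$ is contained in that of $x$. A recursion of length at most $\lambda$ within each component therefore assigns distinct available points $c(x)$ to the points $x \in X(\lambda^+) \setminus X(\lambda)$. Adding each $x$ to $A_{c(x)}$ extends the partition to $X(\lambda^+)$.
\end{proof}

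We will find dominating chains by induction on cardinality. Singular cardinals require a separate argument.

\begin{proposition} \label{singular}
Suppose that $\kappa$ is a singular cardinal, $X$ is a tame partial order of cardinality at most $\kappa$, $o \in X$, and the following hold:
\begin{enumerate}
\item For all $u, v \in X$, we have $|X \setminus (\dn u \cup \up v)| < \kappa$.
\item Every set $Y \subseteq X$ with $|\dn Y \setminus \dn o| < \kappa$ has a dominating chain.
\end{enumerate}
Then $X$ has a dominating chain.
\end{proposition}

\begin{proof}
Write $\|Y\| = |Y \setminus \dn o|$, and call $Y$ \emph{low} if $\|\dn Y\| < \kappa$. We can assume that $X$ is not low. A union of fewer than $\cf \kappa$ low sets is low. By (1), each of the downsets $(X \setminus \up v) \cup \{v\}$ is low, and hence so are $\dn v$ and $N(v)$. Condition (1) also gives $|N(v)| < \kappa$, so domination need only be checked for $\lambda < \kappa$.

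Fix a cardinal $\mu_* < \kappa$ that is at least $\cf \kappa$ and $|N(o)|$. If $\|W\| > \mu_*$, then $W$ has $\|W\|$ points $y > o$, and $N(y)$ is disjoint from $\dn o$ for each of them. So Proposition \ref{counting}(1) shows that if $C$ dominates a superset of $W$, then
\begin{equation} \label{growth}
\|W\| > \mu_* \implies \Big\| \bigcup_{y \in W} C_y \Big\| \ge \|W\|. \tag{$*$}
\end{equation}

For cardinals $\mu$ with $\mu_* \le \mu < \kappa$, define $D(\mu) = \{v \in X \mid \|\dn v\| \le \mu\}$. Every low set is contained in one of these downsets, and every point outside of $D(\mu)$ is above $o$.

\begin{lemma} \label{singular:low}
Each of the sets $D(\mu)$ is low.
\end{lemma}

\begin{proof}
As $\cf \kappa < \mu^+ < \kappa$, there exist $\nu < \kappa$ and a set $W \subseteq X \setminus \dn o$ of cardinality $\mu^+$ such that $\|X \setminus \up v\| \le \nu$ for all $v \in W$. No point of $D(\mu)$ is an upper bound for $W$, so $\|D(\mu)\| \le \mu^+ \cdot \nu$.
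\end{proof}

\begin{lemma} \label{singular:uncountable}
If $\cf \kappa > \aleph_0$, then $X$ has a dominating chain.
\end{lemma}

\begin{proof}
By Lemma \ref{singular:low}, we can recursively choose an increasing sequence $(x_\alpha)_{\alpha < \cf \kappa}$ such that the cardinals $\|\dn x_\alpha\|$ exceed $\mu_*$, are cofinal in $\kappa$, and satisfy $\|\dn x_\beta\| > \|X \setminus \up x_\alpha\|$ for $\alpha < \beta$. In particular, they are strictly increasing. For non-zero limit ordinals $\xi < \cf \kappa$, set
\[
I_\xi = \bigcup_{\alpha < \xi} \dn x_\alpha, \quad U_\xi = \bigcap_{\alpha < \xi} \up x_\alpha, \quad S_\xi = X \setminus (I_\xi \cup U_\xi),
\]
and $\nu_\xi = \sup_{\alpha < \xi} \|\dn x_\alpha\|$. Then $o \in I_\xi$, $\|I_\xi\| = \|X \setminus U_\xi\| = \nu_\xi$, and $\|X \setminus \up v\| < \nu_\xi$ for all $v \in I_\xi$.

Set $Y = X \setminus \bigcup_\xi S_\xi$. No point lies in every $U_\xi$, and $I_\xi$ lies strictly below $U_\xi$. So each component of $Y$ is contained in one of the low sets $I_\xi$, and there is consequently a chain $C$ dominating $Y$.

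The interval $\up x_\alpha \cap \dn x_{\alpha+1}$ is contained in $Y$ and has cardinality $\|\dn x_{\alpha+1}\|$, so $\|Y \cap I_\xi\| = \nu_\xi$. As $C_y \subseteq I_\xi$ for all $y \in Y \cap I_\xi$, it follows from \eqref{growth} that $\|C \cap I_\xi\| = \nu_\xi$. If $x \in S_\xi$, then $x_\alpha \not\le x$ for some $\alpha < \xi$, in which case $C \cap I_\xi \cap \up x_\alpha \subseteq C_x$. Hence $|C_x| \ge \nu_\xi$ for all $x \in S_\xi$.

To see that $C$ dominates $X$, it remains to show that if $c \in C$ and $\aleph_0 \le \lambda < \kappa$, then the set $W = \{x \in N(c) \setminus Y \mid |C_x| < \lambda\}$ has cardinality less than $\lambda$. Note that $|W| = \|W\|$. We can assume that $W \ne \emptyset$. Let $\xi$ be the supremum of the $\eta$ for which $\nu_\eta < \lambda$. Then $\nu_\xi \le \lambda$ and $W \subseteq X \setminus U_\xi$, so we are done if $\nu_\xi < \lambda$. If $\nu_\xi = \lambda$, then $W$ avoids $S_\xi$, so $W \subseteq I_\xi$. This forces $c \in I_\xi$, and thus $\|W\| \le \|X \setminus \up c\| < \lambda$.
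\end{proof}

From now on, assume that $\cf \kappa = \aleph_0$. A \emph{filter} is an ideal of the reverse order. Each $v \notin D(\mu)$ is a lower bound for $X \setminus D(\mu')$ when $\mu'$ is large enough. So Proposition \ref{cascade}, applied to the reverse order, allows us to increase $\mu_*$ so that for every $\mu$, only finitely many filters contained in $X \setminus D(\mu)$ have no lower bound in $X \setminus D(\mu)$.

By Lemma \ref{singular:low}, there is an increasing sequence $(A_m)_{m \in \N}$ of low downsets such that every low set is contained in one of them. Fix chains $C^m$ dominating $A_m$. The phrase \emph{almost all $m$} will refer to a fixed non-principal ultrafilter on $\N$. Observe that every chain $C$ satisfies $\|C \cap D(\mu)\| \le \mu^+$, since a linear order in which each point has at most $\mu$ predecessors has at most $\mu^+$ points.

\begin{lemma} \label{singular:cut}
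Suppose that $\mu_* \le \mu < \kappa$, and set $D = D(\mu)$. Then there is a partition of $X$ into a downset $B$ containing $o$, a convex set $S$, and a non-empty upset $U$ lying entirely above $B$, such that $C^m \cap D \subseteq B$ and $C^m \setminus D \subseteq U$ for almost all $m$, and one of the following holds:
\begin{enumerate}
\item[(a)] For almost all $m$, every $x \in S$ satisfies $\|C^m_x \cap D\| > \mu$.
\item[(b)] For almost all $m$, every $x \in S$ satisfies $|C^m_x \setminus D| > \mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We need only consider $m$ with $\|A_m\| > \mu^+$. For these, \eqref{growth} ensures that $C^m \nsubseteq D$.

Suppose first that $\|C^m \cap D\| > \mu$ for almost all $m$. Fix such an $m$, and set $I = \dn (C^m \cap D)$. This is an ideal with $\|I\| > \mu$, so it is non-principal and contains $o$. We claim that $\|I \setminus \up v\| \le \mu$ for all $v \in I$. Fix $c \in C^m \cap D$ with $v \le c$, so that $I \setminus \up v \subseteq \dn c \cup N(c)$. If $y \in I$ and $y > o$, then $C^m_y \subseteq \dn d \setminus \dn o$ for any $d \in C^m \cap D$ with $y \le d$, so $|C^m_y| \le \mu$. By domination, at most $\mu$ such points $y$ are in $N(c)$. Since $\|\dn c\| \le \mu$ and $|N(o)| \le \mu$, the claim follows.

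Only finitely many ideals $I$ satisfy both $\|I\| > \mu$ and the conclusion of the claim. Indeed, if $I$ and $J$ are two of them and $v \in I \setminus J$, then $I \cap J \subseteq I \setminus \up v$, so $\|I \cap J\| \le \mu$. Given a countably infinite family of them, we could therefore pick from each a point belonging to none of the others, and obtain an infinite antichain.

So the same ideal $I$ arises for almost all $m$. Let $B = I$, let $U$ be its set of upper bounds, and let $S$ be the rest of $X$. For these $m$, the non-empty set $C^m \setminus D$ is contained in $U$. If $x \in S$, then there exists $v \in I$ with $v \not\le x$, so $I \cap \up v \subseteq N(x)$, and the claim yields (a).

Now suppose that $\|C^m \cap D\| \le \mu$ for almost all $m$, and fix such an $m$. If $v \in A_m \setminus D$, then \eqref{growth}, applied to $\dn v$, shows that more than $\mu$ points of $C^m \setminus D$ are not above $v$. It follows that each point of $C^m \setminus D$ has more than $\mu$ predecessors in $C^m \setminus D$. As every lower bound of $C^m \setminus D$ is in $A_m$, it also follows that the filter $\up (C^m \setminus D)$ has no lower bound in $X \setminus D$.

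So the same filter $U$ arises for almost all $m$. Let $B$ be its set of lower bounds, and let $S$ be the rest of $X$. For these $m$, we have $\{o\} \cup (C^m \cap D) \subseteq B \subseteq D$. If $x \in S$, then there exists $c \in C^m \setminus D$ with $x \not\le c$. All predecessors of $c$ in $C^m \setminus D$ are then in $N(x)$, which yields (b).
\end{proof}

We now splice the chains together. Recursively choose a strictly increasing sequence of cardinals $\mu_n \ge \mu_*$ cofinal in $\kappa$, corresponding partitions $(B_n, S_n, U_n)$ from Lemma \ref{singular:cut}, and points $u_n \in U_n$, in such a way that $N(u_n) \subseteq D(\mu_{n+1})$. Write $D_n = D(\mu_n)$, and set $B_{-1} = D_{-1} = \emptyset$ and $U_{-1} = X$.

For each $n$, let $E^n$ be one of the chains $C^m$, where $m$ is chosen so that $A_m$ contains $u_0, \ldots, u_n$ and the conclusions of Lemma \ref{singular:cut} for $\mu_0, \ldots, \mu_n$ hold at $m$. As $B_n \subseteq \dn u_n$, the chain $E^n$ dominates a superset of $B_n$.

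The chain $E^{n+1}$ has a point in $N(u_n)$. This point is in $D_{n+1}$ but not in $B_n$, so it lies in $(B_{n+1} \cap U_n) \setminus D_n$. Hence $B_n \subseteq B_{n+1}$ and $U_{n+1} \subseteq U_n$. Moreover, any given point is below all of $X \setminus D_n$ for large $n$, so $X = \bigcup_n B_n$. It follows that the sets $Y_n = B_n \cap U_{n-1}$ and $Z_n = B_{n+1} \cap S_n$, for $n \in \N$, partition $X$. Define
\[
C = \bigcup_{n \in \N} E^n \cap (D_n \setminus D_{n-1}).
\]
The $n$th term is contained in $Y_n$, and $Y_n$ lies strictly below $Y_{n'}$ for $n < n'$, so $C$ is a chain.

If $x \in Y_n$, then $N(x)$ avoids $B_{n-1} \cup U_n$, so $C_x = E^n_x \ne \emptyset$.

If $x \in Z_n$, then $N(x)$ avoids $U_{n+1}$, so $C_x \setminus D_n = E^{n+1}_x \setminus D_n$. Furthermore, $|C_x| > \mu_n$. This is immediate if (b) holds at $\mu_n$, and if (a) holds, then it follows from the inequalities $\|E^n_x \cap D_n\| > \mu_n \ge \|E^n \cap D_{n-1}\|$. If in addition $x \notin N(o)$, then $x > o$, so $|E^{n+1}_x \cap D_n| \le \mu_n^+ \le |C_x|$, and therefore $|E^{n+1}_x| \le |C_x|$.

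Finally, fix $c \in C$ and $\aleph_0 \le \lambda < \kappa$, and set $W = \{x \in N(c) \mid |C_x| < \lambda\}$. Of the sets $Y_n$, only the one containing $c$ can meet $W$, and it does so in fewer than $\lambda$ points because $E^n$ is dominating. The set $Z_n$ can meet $W$ only if $\mu_n < \lambda$, which holds for finitely many $n$. For these $n$, we have $|N(o)| < \lambda$. As $S_n$ is convex and disjoint from $E^{n+1}$, Proposition \ref{counting}(2) and the previous paragraph give $|(W \cap Z_n) \setminus N(o)| < \lambda$. So $|W| < \lambda$, and $C$ dominates $X$.
\end{proof}

\begin{proposition} \label{existence}
Suppose that $X$ is a tame partial order. Then $X$ has a dominating chain.
\end{proposition}

\begin{proof}
We argue by induction on $\kappa = |X|$, which we can assume to be infinite. Let $T$ be given by Proposition \ref{tube}. If $C$ dominates $T$, then $|C_y| < \kappa$ for all $y \in T$. So Proposition \ref{counting}(2), applied to $V = N(x)$, shows that $|C_x| = \kappa$ for all $x \in X \setminus T$, and it follows that $C$ dominates $X$. It is therefore enough to find a dominating chain for each component $Y$ of $T$.

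If $\kappa = \aleph_0$, then any maximal chain of $Y$ will do, and if $|Y| < \kappa$, then the induction hypothesis applies. In the remaining case, the incomparability graph on $Y$ is connected, has uncountable cardinality $\kappa$, and has all degrees less than $\kappa$. So $\kappa$ is singular.

We now work within $Y$. Given $u, v \in Y$, fix a path from $u$ to $v$ in the incomparability graph. No point can lie strictly between two consecutive vertices of the path. So a point that avoids $N(x)$ for every vertex $x$ of the path is either below all of them or above all of them. Hence $|Y \setminus (\dn u \cup \up v)| < \kappa$. That is, $Y$ satisfies condition (1) of Proposition \ref{singular}, as do its subsets and their reverses.

Fix $o \in Y$. By Proposition \ref{singular}, it is enough to find a dominating chain for each non-empty set $Z \subseteq Y$ with $|Z \setminus \dn o| < \kappa$. Fix $o' \in Z$. By the same proposition for the reverse of $Z$, it is enough to find one for each set $Z' \subseteq Z$ with $|Z' \setminus \up o'| < \kappa$. But
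\[
Z' \subseteq (Z \setminus \dn o) \cup (Z' \setminus \up o') \cup \{o, o'\} \cup (Y \setminus (\dn o' \cup \up o)),
\]
so $|Z'| < \kappa$, and the induction hypothesis applies.
\end{proof}

Propositions \ref{spine} and \ref{existence} together give Theorem \ref{main:five}.

\end{document}
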